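\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CF{{\mathcal F}}
\newcommand\CK{{\mathcal K}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\Der{\operatorname{Der}}
\newcommand\End{\operatorname{End}}
\newcommand\rk{\operatorname{rk}}
\newcommand\pd{\operatorname{pd}}
\newcommand\codim{\operatorname{codim}}
\newcommand\id{\operatorname{id}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

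\begin{document}

\title[Terao's conjecture for subarrangements]{On Terao's conjecture for subarrangements of resonance and Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao's conjecture asserts that freeness of a hyperplane arrangement over a fixed field depends only on its intersection lattice. We prove it in every rank for all arrangements whose defining forms have coefficients $0$ and $1$, over any field, and for all subarrangements of the Weyl arrangements of types $A$, $D$ and $E$ in characteristic zero. The free members of these families are even determined by their lattices up to a linear change of coordinates. Both results come from a reconstruction theorem which is valid for every free arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a central hyperplane arrangement over a field $\BBK$, with intersection lattice $L(\CA)$. Amend, Hoge and R\"ohrle \cite{AHR14} determined which restrictions of complex reflection arrangements are inductively free. A main reason to ask for inductive freeness is that it can be read off from $L(\CA)$. Terao's conjecture, \cite{Ter83}, \cite[Conj.~4.138]{OT92}, predicts the same for freeness itself: if two arrangements over $\BBK$ have isomorphic lattices and one of them is free, then so is the other.

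We first recall what is known. The conjecture holds for binary matroids \cite{Zie90} and for the divisionally free and stair-free arrangements of Abe \cite{Abe16, Abe22}, which include the inductively free ones. In rank $3$ it holds for at most $14$ hyperplanes over any field \cite{BK23} and for at most $18$ hyperplanes over $\BBC$ \cite{AS26}. In rank $4$ it holds over $\BBC$ for at most nine hyperplanes \cite{Jar26}. On the other hand, Tsujie \cite{Tsu26} has found a counterexample over $\BBF_{121}$, and the stronger conjecture that $L(\CA)$ determines the generic splitting type is false over $\BBC$ \cite{AAS26}.

This note treats two standard families. The \emph{resonance arrangement} in $\BBK^\ell$ is defined by the forms $\sum_{i \in I} x_i$, where $\emptyset \neq I \subseteq \{1, \ldots, \ell\}$. Its subarrangements are very general: every rational arrangement is a restriction of one of them \cite{Kue23}. The second family consists of the subarrangements of Weyl arrangements of simply-laced type. Freeness is understood for certain members of these families, such as graphic arrangements, arrangements of ideal type \cite{ABCHT16}, connected subgraph arrangements \cite{CK22}, and signed-graphic arrangements with a nice partition \cite{LWZ26}. Our result concerns all members. See \S\ref{ssect:hyper} for the notion of projective equivalence.

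\begin{theorem}
\label{thm:main}
Let $\CA$ be an arrangement over $\BBK$ such that one of the following holds:
\begin{itemize}
\item[(i)] $\CA$ is a subarrangement of a resonance arrangement;
\item[(ii)] $\BBK$ has characteristic zero and $\CA$ is a subarrangement of a Weyl arrangement of type $A_\ell$, $D_\ell$, $E_6$, $E_7$ or $E_8$.
\end{itemize}
Let $\CB$ be any arrangement over $\BBK$ with $L(\CB) \cong L(\CA)$. Then $\CA$ is free if and only if $\CB$ is free, and in that case $\CA$ and $\CB$ are projectively equivalent.
\end{theorem}

We do not classify the free members of these families, and we construct no addition-deletion chains. Instead we show that freeness allows one to rebuild an arrangement from its lattice and a small amount of local data. This part of the argument applies to all free arrangements.

To state it we need some notation. A \emph{flag} of $\CA$ is a maximal chain $V = X_0 \supset X_1 \supset \cdots \supset X_r$ in $L(\CA)$. It partitions $\CA$ into the \emph{layers} $\CA_{X_i} \setminus \CA_{X_{i-1}}$. A \emph{dependent triple} consists of three distinct hyperplanes of $\CA$ through a common subspace of codimension $2$. Suppose that a dependent triple $(H_1,H_2,H_3)$ lies in the $i$-th layer. Choose $v \in X_{i-1} \setminus X_i$ and scale the defining forms so that $\alpha_{H_j}(v) = 1$ for $j = 1,2,3$. Then
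\begin{equation}
\label{eq:ratio}
\alpha_{H_3} = (1-t)\,\alpha_{H_1} + t\,\alpha_{H_2}
\end{equation}
for a unique $t \in \BBK \setminus \{0,1\}$, which we call the \emph{ratio} of the triple. A different choice of $v$ multiplies the three forms by the same scalar, so $t$ does not depend on $v$.

\begin{theorem}
\label{thm:recon}
Let $\CA$ be a free arrangement over any field $\BBK$ and fix a flag of $\CA$. Let $\CB$ be an arrangement over $\BBK$ with $L(\CB) \cong L(\CA)$, endowed with the corresponding flag. Then $\CB$ is projectively equivalent to $\CA$ if and only if every dependent triple contained in a layer has the same ratio in $\CA$ as in $\CB$.
\end{theorem}

In particular, Terao's conjecture holds for every lattice with a flag whose layers contain no dependent triple, see Corollary \ref{cor:cap}. Every arrangement in Theorem \ref{thm:main} has such a flag, except possibly the full arrangement of type $E_8$, which we treat separately.

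Our next result extends Theorem \ref{thm:main} to affine arrangements. A \emph{deformation} of an arrangement $\CA_0$ replaces each $H \in \CA_0$ by finitely many, and at least one, parallel translates of $H$.

\begin{theorem}
\label{thm:deform}
Let $\BBK$ have characteristic zero, let $\CA_0$ be as in Theorem \ref{thm:main}, and let $\CA$ be the cone over a deformation of $\CA_0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\CA_0$ is free;
\item[(ii)] at most two translates of each hyperplane of $\CA_0$ are used.
\end{itemize}
If $\CB$ is an arrangement over $\BBK$ with $L(\CB) \cong L(\CA)$, then $\CA$ is free if and only if $\CB$ is free.
\end{theorem}

For instance, part (ii) covers the cones over all subarrangements of the Shi arrangements of types $A$, $D$ and $E$.

These results do not settle Terao's conjecture in characteristic zero, which remains open. They also do not cover all subarrangements of types $B_\ell$ and $F_4$, where free subarrangements can have moduli. See Remark \ref{rem:limits}.

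Several ideas used below have predecessors. Deducing the combinatorial nature of freeness from the uniqueness of a realization goes back to Ziegler \cite{Zie90}, who treated binary matroids. These are uniquely representable whether or not they are free, whereas in Theorem \ref{thm:main} uniqueness is a consequence of freeness. Lemma \ref{lem:glue} is a degree one analogue of Yuzvinsky's theorem that free arrangements are formal \cite{Yuz93}, see also \cite{BT94}. The linear conditions in the proof of Theorem \ref{thm:recon} are those of parallel redrawings in rigidity theory, cf.\ \cite{Whi96}.

The paper is organized as follows. Section \ref{sec:recoll} collects notation and the results we quote. In Section \ref{sec:flags} we prove Theorem \ref{thm:recon}, and in Section \ref{sec:proofs} we deduce Theorems \ref{thm:main} and \ref{thm:deform}. We end with a consequence for restrictions, Corollary \ref{cor:restr}. Our general references are \cite{OT92} for arrangements and \cite{Bou68} for root systems.

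\section{Recollections}
\label{sec:recoll}

\subsection{Hyperplane Arrangements}
\label{ssect:hyper}

Let $V$ be a $\BBK$-vector space of dimension $\ell$. An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in $V$. For each $H \in \CA$ we choose $\alpha_H \in V^*$ with kernel $H$. We write $U(\CA) \subseteq V^*$ for the span of these forms and $\rk \CA = \dim U(\CA)$. The arrangement is \emph{essential} if $\rk \CA = \ell$.

The lattice $L(\CA)$ consists of all intersections of members of $\CA$, including $V$. For $X \in L(\CA)$ we have the \emph{localization} $\CA_X = \{H \in \CA \mid X \subseteq H\}$ and the \emph{restriction} $\CA^X = \{H \cap X \mid H \in \CA \setminus \CA_X\}$. The characteristic polynomial of $\CA$ is denoted by $\chi(\CA,t)$.

An isomorphism $L(\CA) \cong L(\CB)$ amounts to a bijection $\CA \to \CB$ which preserves the rank of every subset. We always fix this bijection, and we write $\beta_H$ for a defining form of the hyperplane of $\CB$ that corresponds to $H \in \CA$.

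\begin{definition}
\label{def:equiv}
In this situation $\CB$ is \emph{projectively equivalent} to $\CA$ if there is a linear isomorphism $\varphi : U(\CA) \to U(\CB)$ with $\varphi(\alpha_H) \in \BBK^\times \beta_H$ for all $H \in \CA$. We call $\CA$ \emph{projectively unique} if this holds for every $\CB$ over $\BBK$ and every isomorphism $L(\CA) \cong L(\CB)$.
\end{definition}

Projectively equivalent arrangements differ only by a linear change of coordinates and by an empty factor.

\subsection{Free Arrangements}
\label{ssect:free}

Let $S$ be the symmetric algebra of $V^*$ and let $\Der(S)$ be its module of $\BBK$-derivations, graded by polynomial degree. Restricting to $V^*$ identifies the derivations of polynomial degree $1$ with $\End(V^*)$. The arrangement $\CA$ is \emph{free} if
\[
D(\CA) = \{\theta \in \Der(S) \mid \theta(\alpha_H) \in \alpha_H S \text{ for all } H \in \CA\}
\]
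is a free $S$-module. The degrees of a homogeneous basis are then the \emph{exponents} of $\CA$, and they are the roots of $\chi(\CA,t)$, \cite[Thm.~4.137]{OT92}. Freeness is invariant under projective equivalence and under extension of the base field. We need the following two results, \cite[Thms.~4.37, 4.51]{OT92}.

\begin{theorem}
\label{thm:basic}
Let $\CA$ be free.
\begin{itemize}
\item[(i)] For each $X \in L(\CA)$ the localization $\CA_X$ is free.
\item[(ii)] If $\CA$ has exponents $d_1, \ldots, d_\ell$ and $\CA^H$ is free with exponents $d_1, \ldots, d_{\ell-1}$ for some $H \in \CA$, then $\CA \setminus \{H\}$ is free with exponents $d_1, \ldots, d_{\ell-1}, d_\ell - 1$.
\end{itemize}
\end{theorem}

For $H \in \CA$, the \emph{Ziegler restriction} is the multiarrangement $(\CA^H, m)$ with multiplicities $m(Y) = |\CA_Y| - 1$. It is \emph{free} if the derivations $\theta$ on $H$ for which $\alpha_Y^{m(Y)}$ divides $\theta(\alpha_Y)$ for all $Y \in \CA^H$ form a free module, and its exponents are defined as above. The next criterion combines \cite{Zie89} with \cite[Thm.~5.1]{AY13}.

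\begin{theorem}
\label{thm:ziegler}
Let $\BBK$ have characteristic zero, let $\ell \geq 3$ and $H \in \CA$. Let $b_2$ be the coefficient of $t^{\ell-3}$ in $\chi(\CA,t)/(t-1)$. Then $\CA$ is free if and only if $(\CA^H,m)$ is free and its exponents $e_1, \ldots, e_{\ell-1}$ satisfy $\sum_{i<j} e_i e_j = b_2$.
\end{theorem}

\subsection{Weyl Arrangements}
\label{ssect:weyl}

Let $\BBK$ have characteristic zero and let $\Phi \subset V^*$ be an irreducible root system of type $A$, $D$ or $E$. Its Weyl arrangement is $\CA(\Phi) = \{\ker \alpha \mid \alpha \in \Phi\}$. We use the following standard facts, \cite[Ch.~VI]{Bou68}.
\begin{itemize}
\item[(R1)] If $\alpha, \gamma \in \Phi$ and $\alpha \neq \pm\gamma$, then $\alpha(\gamma^\vee) \in \{0, \pm 1\}$.
\item[(R2)] The roots in any subspace form a simply-laced root system. In particular, the three roots defining a dependent triple have sum zero for a suitable choice of signs.
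\item[(R3)] If $\Psi$ is a non-empty simply-laced root system with no component of type $E_8$, then some non-zero linear function on its span takes only the values $0, \pm 1$ on $\Psi$. One may take the coefficient of a simple root which occurs exactly once in the highest root of its component.
\end{itemize}
By \cite{ABCHT16}, the subarrangement defined by any ideal of the poset of positive roots is free. We only need this for the set of all positive roots and for the complement of the highest root in it.

\section{Reconstruction along a flag}
\label{sec:flags}

Freeness enters through the following lemma. It says that a first order deformation of a free arrangement is trivial as soon as it is trivial in codimension $2$.

\begin{lemma}
\label{lem:glue}
Let $\CA$ be free and let $\delta_H \in V^*$ for $H \in \CA$. Suppose that for each $Y \in L(\CA)$ of codimension $2$ there is $\xi_Y \in \End(V^*)$ with
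\[
\xi_Y(\alpha_H) \in \delta_H + \BBK \alpha_H \quad \text{for all } H \in \CA_Y.
\]
Then there is $\xi \in \End(V^*)$ with $\xi(\alpha_H) \in \delta_H + \BBK\alpha_H$ for all $H \in \CA$.
\end{lemma}

\begin{proof}
Consider the $S$-linear map
\[
\mu : \Der(S) \oplus S^{\CA} \longrightarrow S^{\CA}, \qquad (\theta, (f_H)_H) \longmapsto (\theta(\alpha_H) - f_H\alpha_H)_H .
\]
Projection to the first summand identifies $\ker \mu$ with $D(\CA)$, which is free. Hence the cokernel $M$ of $\mu$ has projective dimension at most $2$. If $\mathfrak p$ is an associated prime of $M$, then $M_{\mathfrak p}$ has depth $0$. So the Auslander--Buchsbaum formula gives
\begin{equation}
\label{eq:height}
\operatorname{ht} \mathfrak p = \pd_{S_{\mathfrak p}} M_{\mathfrak p} \leq 2 .
\end{equation}

Let $\delta \in M$ be the class of $(\delta_H)_H$ and suppose that $\delta \neq 0$. Choose an associated prime $\mathfrak p$ of the submodule $S\delta$. It is an associated prime of $M$, and $\delta$ is non-zero in $M_{\mathfrak p}$. By \eqref{eq:height}, the set $\CA_{\mathfrak p} = \{H \in \CA \mid \alpha_H \in \mathfrak p\}$ has rank at most $2$.

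There is $\eta \in \End(V^*)$ with $\eta(\alpha_H) \in \delta_H + \BBK\alpha_H$ for all $H \in \CA_{\mathfrak p}$. Indeed, this is the hypothesis if $\CA_{\mathfrak p}$ has rank $2$, and it is clear otherwise. For $H \notin \CA_{\mathfrak p}$ the form $\alpha_H$ is a unit in $S_{\mathfrak p}$. Thus, viewing $\eta$ as a derivation, $\eta(\alpha_H) - \delta_H$ lies in $\alpha_H S_{\mathfrak p}$ for every $H \in \CA$. This says that $\delta = 0$ in $M_{\mathfrak p}$, a contradiction.

Therefore $(\delta_H)_H = \mu(\theta,(f_H)_H)$ for some $\theta$ and $f_H$. The component of $\theta$ of polynomial degree $1$ is the required $\xi$.
\end{proof}

The lemma concerns only first order deformations. We apply it to the actual difference of two realizations, which is possible because the conditions on the top layer of a flag are linear.

\begin{proof}[Proof of Theorem \ref{thm:recon}]
By \eqref{eq:ratio}, projective equivalence preserves ratios. For the converse we use induction on $r = \rk \CA$. The case $r \leq 1$ is clear, so let $r \geq 2$. Put
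\[
\CF = \CA_{X_{r-1}}, \qquad \CC = \CA \setminus \CF, \qquad U = U(\CA), \qquad U_\CF = U(\CF).
\]
Then $\CC$ is the top layer, $U_\CF$ is a hyperplane in $U$, and $\alpha_H \in U_\CF$ if and only if $H \in \CF$.

\emph{Step 1: placing $\CA$ and $\CB$ in the same space.}
Scale the forms $\alpha_H$ for $H \in \CC$ so that they take the value $1$ on a fixed vector in $X_{r-1} \setminus X_r$. They are then congruent to each other modulo $U_\CF$. Scale the forms $\beta_H$ for $H \in \CC$ in the same way, and fix $H_0 \in \CC$.

By Theorem \ref{thm:basic}(i), $\CF$ is free. The lower layers form the layers of a flag of $\CF$, with the same ratios. So by induction $\CF$ is projectively equivalent to the corresponding localization of $\CB$. Extend this equivalence to an isomorphism $U \to U(\CB)$ which sends $\alpha_{H_0}$ to $\beta_{H_0}$, and use it to identify the two spaces. After rescaling $\beta_G$ for $G \in \CF$, we have
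\[
\beta_G = \alpha_G \ \text{ for } G \in \CF, \qquad
\beta_H - \alpha_H \in U_\CF \ \text{ for } H \in \CC, \qquad
\beta_{H_0} = \alpha_{H_0}.
\]
Define $\delta_H = \beta_H - \alpha_H \in U_\CF$ for all $H \in \CA$.

\emph{Step 2: the $\delta_H$ satisfy the hypothesis of Lemma \ref{lem:glue}.}
Let $Y \in L(\CA)$ have codimension $2$. If $\CA_Y \subseteq \CF$, take $\xi_Y = 0$. If $|\CA_Y| = 2$, the two forms are linearly independent and we may prescribe their images. So assume that $|\CA_Y| \geq 3$ and $\CA_Y \not\subseteq \CF$. Then $U(\CA_Y) \cap U_\CF$ is a line. Hence $\CA_Y$ contains at most one member of $\CF$, and so it contains two distinct members $H_1, H_2$ of $\CC$. Choose $\xi_Y \in \End(V^*)$ with
\[
\xi_Y(\alpha_{H_1}) = \delta_{H_1}, \qquad \xi_Y(\alpha_{H_2}) = \delta_{H_2}.
\]

Let $H_3$ be a further member of $\CA_Y \cap \CC$. The triple $(H_1,H_2,H_3)$ has the same ratio $t$ in $\CA$ and in $\CB$. Subtracting the two equations \eqref{eq:ratio} gives $\delta_{H_3} = (1-t)\delta_{H_1} + t\delta_{H_2} = \xi_Y(\alpha_{H_3})$.

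Now let $G \in \CA_Y \cap \CF$. Then $\alpha_G$ spans $U(\CA_Y) \cap U_\CF$, so $\alpha_{H_1} - \alpha_{H_2}$ is a non-zero multiple of $\alpha_G$. As $(H_1,H_2,G)$ is also a dependent triple in $\CB$, the same argument shows that $\beta_{H_1} - \beta_{H_2}$ is a multiple of $\beta_G = \alpha_G$. It follows that
\[
\xi_Y(\alpha_{H_1} - \alpha_{H_2}) = (\beta_{H_1} - \beta_{H_2}) - (\alpha_{H_1} - \alpha_{H_2}) \in \BBK\alpha_G .
\]
Thus $\xi_Y(\alpha_G) \in \BBK \alpha_G = \delta_G + \BBK\alpha_G$, as required.

\emph{Step 3: a linear map from $\CA$ to $\CB$.}
By Lemma \ref{lem:glue} there are $\xi \in \End(V^*)$ and scalars $s_H$ with
\[
\xi(\alpha_H) = \delta_H + s_H \alpha_H \quad \text{for all } H \in \CA.
\]
In particular, $\xi$ preserves $U$ and $U_\CF$. It acts on the line $U/U_\CF$ by a scalar $s$. Since $\delta_H \in U_\CF$, we have $s_H = s$ for every $H \in \CC$. Put $\varphi = \xi|_U + (1-s)\id_U$. Then, for suitable scalars $\lambda_G$,
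\begin{equation}
\label{eq:phi}
\varphi(\alpha_H) = \beta_H \ \text{ for } H \in \CC, \qquad
\varphi(\alpha_G) = \lambda_G \alpha_G = \lambda_G \beta_G \ \text{ for } G \in \CF.
\end{equation}

\emph{Step 4: making the map invertible.}
Let $\CF_0 = \{G \in \CF \mid \lambda_G = 0\}$, and put $U_0 = U(\CF_0)$ and $U_1 = U(\CF \setminus \CF_0)$. By \eqref{eq:phi}, $\varphi$ is diagonalizable on $U_\CF$, with kernel $U_0$ and image $U_1$. It also fixes $\alpha_{H_0}$. Hence, with $U' = U_1 \oplus \BBK\alpha_{H_0}$, we have $U = U_0 \oplus U'$ and $\varphi(U) = U'$, and $\varphi$ restricts to an automorphism of $U'$.

Again by \eqref{eq:phi}, $\beta_H \in U'$ for all $H \in \CA \setminus \CF_0$. As ranks of subsets agree in $\CA$ and $\CB$, we get $\rk(\CA \setminus \CF_0) \leq \dim U'$. But $U(\CA \setminus \CF_0)$ contains $U'$, so the two spaces are equal. Thus $\alpha_H \in U'$ for all $H \in \CA \setminus \CF_0$. The automorphism of $U$ which equals $\varphi$ on $U'$ and the identity on $U_0$ therefore maps each $\alpha_H$ to a non-zero multiple of $\beta_H$.
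\end{proof}

In finite geometry, a set of points of which no three are collinear is called a cap. This explains the following term.

\begin{definition}
\label{def:cap}
A flag of $\CA$ is a \emph{cap flag} if none of its layers contains a dependent triple.
\end{definition}

The existence of a cap flag depends only on $L(\CA)$.

\begin{corollary}
\label{cor:cap}
Let $\CA$ and $\CB$ be arrangements over the same field with $L(\CA) \cong L(\CB)$, and suppose that $\CA$ has a cap flag. If one of $\CA$ and $\CB$ is free, then they are projectively equivalent, and so both are free.
\end{corollary}

\begin{proof}
Both arrangements have cap flags, so we may assume that $\CA$ is the free one. For a cap flag the condition on ratios in Theorem \ref{thm:recon} is empty.
\end{proof}

Projective equivalence can fail if either hypothesis is dropped.

\begin{example}
\label{ex:sharp}
Let $\BBK = \BBC$.

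(i) The arrangements defined by $xyz(x+y)(y+z)(x+tz)$ with $t \neq 0,-1$ all have the same lattice. No two of them are projectively equivalent under the evident bijection, because a linear map which preserves each of the first five forms up to a scalar is itself a scalar. For $t = 1$ we obtain a subarrangement of the resonance arrangement, and it has a cap flag by Lemma \ref{lem:resonance} below. It has three dependent triples, and its characteristic polynomial $(t-1)(t^2-5t+7)$, now with $t$ as the variable, shows that it is not free.

(ii) The reflection arrangement of $G(3,3,3)$, defined by $(x^3-y^3)(y^3-z^3)(z^3-x^3)$, is free. At most three of its hyperplanes contain any subspace of codimension $2$. Complex conjugation induces an automorphism of its lattice. This automorphism does not come from a linear map, since the four intersection points on the projective line $x = y$ have a non-real cross-ratio.
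\end{example}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:deform}}
\label{sec:proofs}

We obtain cap flags from the following criterion.

\begin{lemma}
\label{lem:class}
Let $\CK$ be a class of arrangements which is closed under localization. Suppose that for each non-empty $\CA \in \CK$ there is $v \in V$ such that
\[
\CC_v = \{H \in \CA \mid \alpha_H(v) \neq 0\}
\]
is non-empty and contains no dependent triple. Then every member of $\CK$ has a cap flag.
\end{lemma}

\begin{proof}
We use induction on $r = \rk\CA$, the case $r = 0$ being trivial. The hyperplanes which contain $v$ form a subset of rank less than $r$. So there is $X \in L(\CA)$ of codimension $r-1$ such that $\CA_X$ contains all of them. By induction $\CA_X$ has a cap flag. We extend it to a flag of $\CA$. The new layer $\CA \setminus \CA_X$ lies in $\CC_v$ and so contains no dependent triple.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

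\begin{lemma}
\label{lem:resonance}
Over any field, every subarrangement of a resonance arrangement has a cap flag.
\end{lemma}

\begin{proof}
Let $\CA$ be a non-empty subarrangement, defined by forms with coefficients $0$ and $1$. Let $v$ be a standard basis vector with $\CC_v \neq \emptyset$. Then $\alpha_H(v) = 1$ for all $H \in \CC_v$. A dependent triple in $\CC_v$ would therefore satisfy $\alpha_{H_3} = (1-t)\alpha_{H_1} + t\alpha_{H_2}$ with $t \neq 0,1$. Choose a variable whose coefficients in $\alpha_{H_1}$ and $\alpha_{H_2}$ differ. Its coefficient in $\alpha_{H_3}$ is $t$ or $1-t$, which is neither $0$ nor $1$. This is a contradiction, so Lemma \ref{lem:class} applies.
\end{proof}

\begin{lemma}
\label{lem:weyl}
Let $\Phi$ be as in \S\ref{ssect:weyl} and let $\CA \subseteq \CA(\Phi)$. Suppose that $\CA$ is not the full Weyl arrangement of type $E_8$. Then $\CA$ has a cap flag.
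\end{lemma}

\begin{proof}
These arrangements form a class which is closed under localization. Let $\CA$ be a non-empty member and put
\[
\Psi = \{\alpha \in \Phi \mid \ker\alpha \in \CA\}, \qquad \widehat\Psi = \Phi \cap U(\CA).
\]
We claim that there is $v \in V$ such that the values $\alpha(v)$ for $\alpha \in \Psi$ lie in $\{0,\pm1\}$ and are not all zero.

If there is a root $\gamma \in \widehat\Psi \setminus \Psi$, take $v = \gamma^\vee$. The values lie in $\{0, \pm 1\}$ by (R1). They are not all zero, because $\gamma$ lies in the span of $\Psi$ and $\gamma(v) = 2$. Otherwise $\Psi = \widehat\Psi$ is a simply-laced root system, by (R2). Since $\Phi$ is irreducible and $\CA$ is not the full arrangement of type $E_8$, no component of $\Psi$ has type $E_8$. Now (R3) provides $v$.

Three numbers from $\{\pm 1\}$ cannot have sum zero. So by (R2) the set $\CC_v$ contains no dependent triple, and Lemma \ref{lem:class} applies.
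\end{proof}

\begin{lemma}
\label{lem:e8}
In characteristic zero, the Weyl arrangement of type $E_8$ is free and projectively unique.
\end{lemma}

\begin{proof}
Let $\CA$ be this arrangement, let $H$ be the kernel of the highest root, and put $\CA' = \CA \setminus \{H\}$. Both $\CA$ and $\CA'$ are free, see \S\ref{ssect:weyl}. Let $\CB$ be an arrangement with $L(\CB) \cong L(\CA)$. By Lemma \ref{lem:weyl} and Corollary \ref{cor:cap}, $\CA'$ is projectively unique. As $\rk \CA' = \rk \CA$, there is an isomorphism $\varphi : U(\CA) \to U(\CB)$ with $\varphi(\alpha_G) \in \BBK^\times\beta_G$ for all $G \in \CA'$.

The highest root lies in two distinct subsystems of type $A_2$. They span two distinct planes in $U(\CA)$, each of which is spanned by two forms of $\CA'$. The images of these planes under $\varphi$ meet in the line spanned by $\varphi(\alpha_H)$. Both images contain $\beta_H$, since $\CB$ has the same dependent triples as $\CA$. Hence $\varphi(\alpha_H) \in \BBK^\times\beta_H$.
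\end{proof}

Part (i) of Theorem \ref{thm:main} now follows from Lemma \ref{lem:resonance} and Corollary \ref{cor:cap}. Part (ii) follows from Lemmas \ref{lem:weyl} and \ref{lem:e8} and Corollary \ref{cor:cap}. \qed

\subsection{Proof of Theorem \ref{thm:deform}}

The cone $\CA$ lives in $V \oplus \BBK$, with last coordinate $z$. It consists of $H_\infty = \ker z$ and of hyperplanes $\ker(\alpha_H - az)$, where $H \in \CA_0$ and $a$ runs over a finite non-empty subset of $\BBK$ depending on $H$. Note that $\CA^{H_\infty} = \CA_0$.

(i). We may assume that $\CA$ and $\CB$ are essential. We may also assume that their rank is at least $3$, as all arrangements of smaller rank are free. Let $H_\infty' \in \CB$ correspond to $H_\infty$. The lattice of $\CB^{H_\infty'}$ is isomorphic to $L(\CA_0)$, and $\CA_0$ is free. So by Theorem \ref{thm:main} these two restrictions are projectively equivalent. The multiplicities of a Ziegler restriction are determined by the lattice. Hence the Ziegler restrictions of $\CA$ to $H_\infty$ and of $\CB$ to $H'_\infty$ are linearly isomorphic. Moreover, $\chi(\CA,t) = \chi(\CB,t)$. By Theorem \ref{thm:ziegler}, $\CA$ is free if and only if $\CB$ is.

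(ii). If $\CA_0$ is the full Weyl arrangement of type $E_8$, then it is free and part (i) applies. Otherwise $\CA_0$ has a cap flag $X_0 \supset \cdots \supset X_r$, by Lemmas \ref{lem:resonance} and \ref{lem:weyl}. Then
\[
V \oplus \BBK \ \supset\ X_0 \oplus 0 \ \supset\ \cdots \ \supset\ X_r \oplus 0
\]
is a flag of $\CA$. Its first layer is $\{H_\infty\}$. Each further layer consists of the translates of the members of one layer of $\CA_0$.

Suppose that such a layer contains a dependent triple. If its members are translates of three distinct hyperplanes of $\CA_0$, then setting $z = 0$ gives a dependent triple in a layer of $\CA_0$, which is impossible. So two of its members are translates of the same $H \in \CA_0$. Their forms span the plane $\BBK\alpha_H + \BBK z$, so the third member is a translate of $H$ as well. This contradicts our assumption. Thus $\CA$ has a cap flag, and Corollary \ref{cor:cap} applies. \qed

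\subsection{Restrictions}

In contrast to reflection arrangements, free arrangements in general can have non-free restrictions \cite{ER93}. This already happens within the families of Theorem \ref{thm:main}.

\begin{example}
\label{ex:d4}
The Weyl arrangement of type $D_4$ has exponents $1,3,3,5$. Its restriction to any of its hyperplanes is free with exponents $1,3,3$, \cite[Props.~6.82, 6.85]{OT92}. Remove $H_1 = \ker(x_1+x_4)$ and then $H_2 = \ker(x_2+x_4)$. Removing $H_1$ does not change the restriction to $H_2$, because $H_1 \cap H_2 = \ker(x_1-x_2) \cap H_2$. So by two applications of Theorem \ref{thm:basic}(ii), the remaining ten hyperplanes form a free arrangement with exponents $1,3,3,3$.

Its restriction to $\ker(x_1-x_2)$ is defined by
\[
x_1(x_1-x_3)(x_1+x_3)(x_1-x_4)(x_3-x_4)(x_3+x_4).
\]
These six planes have the lattice of Example \ref{ex:sharp}(i), so the restriction is not free. Examples of this kind are studied in \cite{DW18}.
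\end{example}

Nevertheless, in these families the lattice decides which restrictions are free. A projective equivalence induces projective equivalences of all restrictions, so Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
\label{cor:restr}
Let $\CA$ be a free arrangement as in Theorem \ref{thm:main}, and let $\CB$ be an arrangement over the same field with $L(\CB) \cong L(\CA)$. Let $X \in L(\CA)$ and let $X' \in L(\CB)$ be the corresponding element. Then $\CA^X$ and $\CB^{X'}$ are projectively equivalent. In particular, the following hold:
\begin{itemize}
\item[(i)] $\CA^X$ is free if and only if $\CB^{X'}$ is free;
\item[(ii)] if $\BBK = \BBC$, then the complements of $\CA^X$ and $\CB^{X'}$ are homotopy equivalent.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem:limits}
If an arrangement has a cap flag, then at most three of its hyperplanes contain any given subspace of codimension $2$. So Corollary \ref{cor:cap} does not reach subarrangements of types $B_\ell$ and $F_4$ which contain a full subsystem of type $B_2$. Projective uniqueness does fail there, since four lines through the origin of a plane are free for every value of their cross-ratio. It also fails for the free line arrangements with moduli constructed in \cite{ACKN16}. For such lattices Theorem \ref{thm:recon} only says that a counterexample to Terao's conjecture must, for every flag, change the ratio of some dependent triple in a layer.

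We do not know whether Terao's conjecture holds for all arrangements with at most three hyperplanes through each subspace of codimension $2$. Nor do we know whether every free arrangement with a cap flag is stair-free.
\end{remark}

\end{document}
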